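\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RSD}{\mathrm{RSD}}

\title[Improving Random Serial Dictatorship]{Every Improvement of Random Serial Dictatorship is Highly Manipulable or Highly Inefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider any ordinal mechanism for assigning $n$ objects to $n$ agents that leaves no agent worse off than random serial dictatorship. We show that either some agent can multiply her expected utility by $\Omega(n)$ by lying, or some agent's expected utility could be multiplied by $\Omega(n)$ at nobody's expense. Neither factor can exceed $n$. For $n\ge 4$, no such mechanism is both ordinally efficient and weakly strategy-proof. This settles the worst-case form of Zhou's question on improving random serial dictatorship. Whether some strategy-proof mechanism improves on it at some profile remains open.
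\end{abstract}

\maketitle

\section{Introduction}

Random serial dictatorship (RSD) is the standard way of assigning objects without money. The agents are put in a uniformly random order, and each in turn takes her favorite remaining object. RSD is strategy-proof, but the lotteries it produces can often be improved for some agents without harming any~\cite{BM01}.

An institution that already runs RSD may be willing to replace it only by a mechanism under which nobody loses. How much can it gain, and at what cost in incentives? The question goes back to Zhou~\cite{Zhou90}. Recent work gives strategy-proof improvements in many markets where the numbers of agents and objects differ~\cite{BZH,CP}. When the two numbers are equal, the negative results known to us require an extra invariance axiom~\cite{BE}, or at most five agents, or that only a fixed pair of agents gain~\cite{CP}.

One might hope for a compromise, in which a little manipulability buys a large gain in efficiency. The probabilistic serial (PS) mechanism encourages this hope. It is efficient, and no agent can gain more than a factor $3/2$ by misreporting to it~\cite{WWZ}. However, PS sometimes leaves an agent worse off than RSD does.

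Our main result is that no such compromise exists among mechanisms that never fall below RSD. Each of them is within a constant factor of the worst possible, either in its incentives or in its efficiency. We assume no invariance, symmetry or neutrality.

We do not decide whether, for $n\ge 6$, some strategy-proof mechanism improves on RSD at some profile. We show that any such mechanism would have the same worst-case inefficiency as RSD, up to a constant factor.

\subsection*{The assignment problem}
There are $n$ agents and $n$ objects. Agent $i$ reports a strict ranking $R_i$ of all the objects, and $R=(R_1,\ldots,R_n)$ is a \textit{profile}. An \textit{assignment} is a doubly stochastic matrix $x$, where $x_{io}$ is the probability that agent $i$ receives object $o$. For a set $U$ of objects, write $x_i(U)=\sum_{o\in U}x_{io}$. A \textit{mechanism} $\varphi$ maps profiles to assignments.

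\subsection*{Comparing lotteries}
An \textit{upper set} of $R_i$ is a nonempty initial segment of that ranking. Agent $i$ \textit{weakly sd-prefers} $y_i$ to $x_i$ if $y_i(U)\ge x_i(U)$ for every upper set $U$. She \textit{sd-prefers} it if also $y_i\ne x_i$. We write $y\succeq x$ if every agent weakly sd-prefers her row of $y$ to her row of $x$. The assignment $x$ is \textit{ordinally efficient} if $y\succeq x$ implies $y=x$.

A mechanism $\varphi$ is an \textit{improvement of RSD} if $\varphi(R)\succeq\RSD(R)$ at every profile. RSD itself counts as an improvement. Ordinally efficient improvements exist: among the assignments $y\succeq\RSD(R)$, choose one that maximizes the sum of $y_i(U)$ over all agents and their upper sets.

A mechanism is \textit{strategy-proof} if every agent weakly sd-prefers the result of telling the truth to the result of any misreport. It is \textit{weakly strategy-proof} if no agent ever sd-prefers the result of a misreport.

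\subsection*{The two ratios}
The \textit{incentive ratio} and the \textit{inefficiency ratio} of $\varphi$ are
\[
\rho(\varphi)=\max_{R,\,i,\,U,\,R_i'}\frac{\varphi_i(R_i',R_{-i})(U)}{\varphi_i(R)(U)},
\qquad
\lambda(\varphi)=\max_{R,\,i,\,U,\;y\succeq\varphi(R)}\frac{y_i(U)}{\varphi_i(R)(U)},
\]
where $U$ ranges over the upper sets of $R_i$. A nonnegative utility function consistent with $R_i$ is a nonnegative combination of indicators of upper sets, and each indicator is a limit of such functions. So the same two numbers are obtained as suprema of ratios of expected utilities. Thus $\rho$ measures what an agent can gain by lying, and $\lambda$ measures what she could be given without harming anyone.

Strategy-proofness is the condition $\rho=1$, and ordinal efficiency is the condition $\lambda=1$. Under RSD each agent chooses first with probability $1/n$. Every improvement of RSD therefore satisfies
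\begin{equation}\label{eq.trivial}
\rho(\varphi)\le n\qquad\text{and}\qquad\lambda(\varphi)\le n .
\end{equation}

\subsection{Our results}

\subsubsection*{Arbitrary improvements of RSD:}
\begin{itemize}
\item Every improvement has $\max\{\rho,\lambda\}\ge n/840$ (Theorem~\ref{thm.main} and Corollary~\ref{cor.main}). By~\eqref{eq.trivial} this is tight up to the constant.
\item Every strategy-proof improvement coincides with RSD on a large explicit family of profiles (Corollary~\ref{cor.rigid}).
\end{itemize}

\subsubsection*{Ordinally efficient improvements of RSD:}
\begin{itemize}
\item For $n\ge4$, none is weakly strategy-proof. For $n\ge80$, each admits a misreport that is profitable for \textit{every} consistent utility function, and that raises the agent's chance of her first choice from below $8/n$ to at least $1/10$ (Theorem~\ref{thm.weak}).
\item The impossibility for $n\ge4$ persists when agents compare lotteries lexicographically, both in deciding whether to lie and in deciding whether they are worse off than under RSD (Theorem~\ref{thm.lex}).
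\end{itemize}

The first item is the main result.

\subsection{Literature}
Bogomolnaia and Moulin~\cite{BM01} introduced ordinal efficiency and showed that RSD can violate it when $n\ge4$. They proved that PS is ordinally efficient and weakly strategy-proof, and that no strategy-proof mechanism is ordinally efficient and treats equals equally. Wang, Wei and Zhang~\cite{WWZ} showed that the incentive ratio of PS is at most $3/2$. Kesten, Kurino and Nesterov~\cite{KKN} and Harless and Phan~\cite{HP} study efficient lotteries and their relation to RSD.

Erdil~\cite{Erdil} showed that RSD has a strict strategy-proof improvement when agents may prefer to stay unassigned. Basteck and Ehlers~\cite{BE} proved that, when all objects are acceptable, no strategy-proof and \textit{boundedly invariant} mechanism strictly improves on RSD. Bounded invariance restricts how the lower part of one agent's ranking may affect the other agents.

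Ben Zaquen and Holzman~\cite{BZH} and Cs\'aji and Pej\'o~\cite{CP} construct strict improvements in unbalanced markets. The latter also show, with computer assistance, that there is none for five agents and five objects, and that in a balanced market none can be confined to a fixed pair of agents. These results concern exact strategy-proofness. Ours allow a mechanism to be manipulable by any factor $o(n)$.

Our Lemma~\ref{lem.trunc} adapts the truncation argument of Abdulkadiro\u{g}lu, Pathak and Roth~\cite{APR} and of Erdil~\cite{Erdil}. That argument needs an outside option. Our market has none, so we let unpopular objects play its part. The four-agent profile of Example~\ref{ex.four} is a variant of the example in~\cite{BM01}. The main new ingredient is a construction that turns a trade of constant size into a gain by a factor $\Omega(n)$.

Finally, Athanassoglou and Sethuraman~\cite{AS} and Aziz~\cite{Aziz} prove impossibility results for mechanisms that must improve on a fractional endowment. There the endowment is part of the input. Here it is $\RSD(R)$, which changes with the reports.

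\section{List Profiles}

Split the objects into \textit{goods} and a nonempty set of \textit{spares} $z_1,\ldots,z_p$. Give each agent a \textit{list}, which is a possibly empty sequence of distinct goods. Her ranking consists of her list, then $z_1,\ldots,z_p$ in this order, then the remaining goods in any order. We call the result a \textit{list profile} if every good is first on some list.

\begin{lemma}\label{lem.sd}
At a list profile, in every order of serial dictatorship, each agent receives the first available good on her list, or the first available spare if there is no such good.
\end{lemma}

\begin{proof}
The claim is clear if a spare is available at her turn. Suppose that only goods remain. For each remaining good, fix an agent whose list begins with it. That agent has not yet chosen, since otherwise she would have taken it. Different goods give different agents, and the number of remaining goods equals the number of agents yet to choose. So these are all the agents yet to choose. In particular, the current agent's list begins with an available good.
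\end{proof}

\begin{lemma}\label{lem.inside}
Let $R$ be a list profile, let $x=\RSD(R)$, and let $y\succeq x$. Then $y_{io}=x_{io}$ for every agent $i$ and every object $o$ that is not on her list. Consequently $y_i$ and $x_i$ give her list the same total probability.
\end{lemma}

\begin{proof}
Let $g$ be the number of goods. For $0\le t\le p$, let $U_i^t$ consist of the goods on $i$'s list together with $z_1,\ldots,z_t$. This set is empty or an upper set, so $y_i(U_i^t)\ge x_i(U_i^t)$.

By Lemma~\ref{lem.sd}, $x$ gives each good only to agents who list it. Hence $\sum_i x_i(U_i^t)=g+t$. On the other hand, all the sets $U_i^t$ lie in one set of $g+t$ objects, so $\sum_i y_i(U_i^t)\le g+t$. Therefore $y_i(U_i^t)=x_i(U_i^t)$ for all $i$ and $t$.

Taking differences in $t$ gives the claim for the spares. The case $t=p$ shows that $y_i$, like $x_i$, gives probability zero to unlisted goods.
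\end{proof}

\begin{lemma}\label{lem.trunc}
Let $\varphi$ be an improvement of RSD, let $R$ be a list profile, and let $U$ be a nonempty initial segment of agent $i$'s list. Let $\hat R$ be obtained by shortening her list to $U$. Then $\hat R$ is a list profile and
\[
\varphi_i(\hat R)(U)=\RSD_i(R)(U).
\]
Consequently $\varphi_i(R)(U)\le\rho(\varphi)\,\RSD_i(R)(U)$.
\end{lemma}

\begin{proof}
No first choice has changed, so $\hat R$ is a list profile. By Lemma~\ref{lem.inside}, $\varphi_i(\hat R)(U)=\RSD_i(\hat R)(U)$. At both profiles, RSD gives $i$ a good of $U$ exactly when one is available at her turn, and this event does not depend on her report. This proves the equality. For the inequality, let her true ranking be $\hat R_i$ and let her report $R_i$.
\end{proof}

\begin{corol}\label{cor.rigid}
A strategy-proof improvement of RSD equals RSD at every list profile.
\end{corol}

\begin{proof}
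Lemma~\ref{lem.trunc} with $\rho=1$ gives equality on each initial segment of each list. Lemma~\ref{lem.inside} covers the other objects.
\end{proof}

\subsection{The trading network}
From now on all lists have length at most two. Fix such a list profile $R$ and let $x=\RSD(R)$. The \textit{trading network} has one node for each good. For each agent $i$ with list $(g,h)$ it has an arc from $h$ to $g$, of \textit{capacity} $x_{ih}$. A \textit{circulation} assigns each arc a flow $f_i$ between zero and its capacity, so that inflow equals outflow at every node.

Given a circulation $f$, define $x^f$ by changing, for each such agent, the two entries
\[
x^f_{ig}=x_{ig}+f_i,\qquad x^f_{ih}=x_{ih}-f_i .
\]

\begin{lemma}\label{lem.flow}
The assignments $y\succeq x$ are exactly the matrices $x^f$ for circulations $f$. If $f'\ge f$ on every arc, then $x^{f'}\succeq x^f$.
\end{lemma}

\begin{proof}
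Let $y\succeq x$. By Lemma~\ref{lem.inside}, the row of an agent with at most one listed good is unchanged. An agent with list $(g,h)$ has some amount $f_i$ moved from $h$ to $g$. We have $f_i\ge0$ because $y_{ig}\ge x_{ig}$, and $f_i\le x_{ih}$ because $y_{ih}\ge0$. The columns of $y$ sum to one exactly when flow is conserved. The converse and the last statement are immediate.
\end{proof}

The following three estimates are all that we need to know about RSD.

\begin{lemma}\label{lem.cap}
Let $G$ be a set of $r\ge2$ agents who all have the list $(g,h)$.
\begin{enumerate}[(a)]
\item If at most $2r$ agents outside $G$ list $h$, then the arcs of $G$ have total capacity at least $\frac{r-1}{9r-3}$. This is at least $1/15$, and it exceeds $1/10$ when $r\ge9$.
\item Every agent $i\notin G$ has $x_{ih}\le 2/(r+1)$.
\end{enumerate}
Moreover, for any agent $i$ with a list $(g',h')$:
\begin{enumerate}[(a)]
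\setcounter{enumi}{2}
\item If at most $t$ other agents list $h'$, then $x_{ig'}+x_{ih'}\ge 1/(t+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Once one member of $G$ has chosen, $g$ is gone. Once two have chosen, $h$ is gone as well.

(a) Consider the agents who list $h$, of whom there are at most $3r$. With probability at least $\frac{r(r-1)}{3r(3r-1)}$, the first two of them to choose belong to $G$. By Lemma~\ref{lem.sd}, only an agent who lists $h$ can take it. So in this event a member of $G$ receives $h$. The bound increases with $r$. It equals $1/15$ at $r=2$ and $4/39$ at $r=9$.

(b) Agent $i$ can receive $h$ only if she is first or second among the $r+1$ agents of $G\cup\{i\}$.

(c) If $i$ precedes the other agents who list $h'$, then $h'$ is available at her turn. She then receives $g'$ or $h'$.
\end{proof}

\section{Properties of Improvements of RSD}

\subsection{Manipulable or Inefficient}

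\begin{theorem}\label{thm.main}
Let $n\ge53$ and let $\varphi$ be an improvement of RSD. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item At some profile, some agent receives her first choice with probability below $28/n$, and by misreporting she can receive it with probability at least $1/30$.
\item At some profile $R$ there are more than $n/28$ agents, each of whom receives her first choice with probability below $15/n$. For each of them, some assignment $y\succeq\varphi(R)$ gives her that object with probability at least $1/30$.
\end{enumerate}
\end{theorem}

The proof rests on a chain of groups whose sizes halve at each step. Consecutive groups have comparable sizes, so each link of the chain has constant capacity. The good at the large end is taken almost at once, while the good at the small end often survives for a long time. The chain thus lets an agent convert a good that is easy to get into one that is very hard to get. We use one chain for a potential manipulator and a second for many other agents, and we route every possible trade through the manipulator.

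\begin{proof}
Let $m=2^L$ be the largest power of two with $7m-3\le n$. Then $m\ge8$ and $m>n/14$. The goods are
\[
a_0,\ldots,a_L,\qquad b_0,\ldots,b_L,\qquad c_1,\ldots,c_m,
\]
and we write $c_{m+1}$ for $a_L$. The agents fall into the following classes.
\[
\begin{array}{llll}
\text{class} & \text{size} & \text{list} & \\ \hline
s & 1 & (a_0,\,b_L) & \\
A_j & 2^{L+1-j} & (a_j,\,a_{j-1}) & 1\le j\le L\\
D_k & 2 & (c_k,\,c_{k+1}) & 1\le k\le m\\
e_k & 1 & (b_0,\,c_k) & 1\le k\le m\\
B_j & 2^{L+1-j} & (b_j,\,b_{j-1}) & 1\le j\le L
\end{array}
\]
These are $1+(2m-2)+2m+m+(2m-2)=7m-3$ agents. All further agents have empty lists. There are $m+2L+2<n$ goods, so there are spares, and every good is first on some list. Call this list profile $R$, and let $x=\RSD(R)$.

\textit{First choices.} Since $|A_1|=m$, Lemma~\ref{lem.cap}(b) gives the first of the bounds
\begin{equation}\label{eq.top}
x_{s a_0}\le\frac{2}{m+1},\qquad x_{e_k b_0}\le\frac1m .
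\end{equation}
The second holds because $e_k$ can receive $b_0$ only if she is the first of $e_1,\ldots,e_m$ to choose.

\textit{Capacities.} We claim that the arcs of each class have total capacity at least $1/15$. For the classes of size at least two we check the hypothesis of Lemma~\ref{lem.cap}(a).
\begin{itemize}
\item Outside $A_1$, only $s$ lists $a_0$. Outside $B_1$, only the $m$ agents $e_k$ list $b_0$.
\item For $j\ge2$, the agents outside $A_j$ who list $a_{j-1}$ are those of $A_{j-1}$, and $|A_{j-1}|=2|A_j|$. The same holds for $B_j$.
\item For $k<m$, the agents outside $D_k$ who list $c_{k+1}$ are $e_{k+1}$ and the two members of $D_{k+1}$. For $k=m$ they are the two members of $A_L$.
\end{itemize}
For the single agents we use Lemma~\ref{lem.cap}(c) and~\eqref{eq.top}. Two agents other than $s$ list $b_L$, and at most four agents other than $e_k$ list $c_k$. As $m\ge8$,
\[
x_{s b_L}\ge\frac13-\frac29>\frac1{15},\qquad
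x_{e_k c_k}\ge\frac15-\frac18>\frac1{15}.
\]
This proves the claim.

\textit{Cycles.} Regard the parallel arcs of a class as a single arc. The simple cycles of the trading network are then $\Gamma_1,\ldots,\Gamma_m$, where $\Gamma_k$ is
\[
b_L\to a_0\to a_1\to\cdots\to a_L\to c_m\to\cdots\to c_k\to b_0\to b_1\to\cdots\to b_L .
\]
The cycle $\Gamma_k$ uses the classes $s,A_1,\ldots,A_L,D_m,\ldots,D_k,e_k,B_1,\ldots,B_L$.

By Lemma~\ref{lem.flow}, $\varphi(R)=x^f$ for a circulation $f$. Put $F=f_s$. Every cycle uses the arc of $s$ and exactly one of the arcs of $e_1,\ldots,e_m$. Decomposing $f$ into cycles therefore shows that each class carries total flow at most $F$, and that $\sum_k f_{e_k}=F$.

\textit{Case 1: $F\ge1/30$.} Let the true list of $s$ be $(a_0)$, and let the others report as in $R$. By Lemma~\ref{lem.trunc}, telling the truth gives her $a_0$ with probability $x_{sa_0}<2/m<28/n$. Reporting $(a_0,b_L)$ gives it to her with probability $x_{sa_0}+F\ge1/30$. So (i) holds.

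\textit{Case 2: $F<1/30$.} At least $m/2>n/28$ of the agents $e_k$ have $f_{e_k}\le 2F/m$. For each of them, \eqref{eq.top} gives
\[
\varphi_{e_k b_0}(R)\le\frac1m+\frac{2F}{m}<\frac{16}{15m}<\frac{15}{n}.
\]
Every class has unused capacity greater than $1/15-1/30=1/30$. We may therefore add flow $1/30$ around $\Gamma_k$, dividing it within each class according to the unused capacities. The result is a circulation $f'\ge f$. By Lemma~\ref{lem.flow}, $x^{f'}\succeq\varphi(R)$, and $x^{f'}$ gives $b_0$ to $e_k$ with probability at least $1/30$. So (ii) holds.
\end{proof}

\begin{corol}\label{cor.main}
For every $n$, every improvement $\varphi$ of RSD satisfies
\[
\frac{n}{840}\le\max\{\rho(\varphi),\lambda(\varphi)\}\le n .
\]
In particular, strategy-proof improvements have inefficiency ratio $\Theta(n)$, and ordinally efficient improvements have incentive ratio $\Theta(n)$.
\end{corol}

\begin{proof}
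The upper bound is~\eqref{eq.trivial}. Both ratios are at least one, so the lower bound is trivial for $n\le840$. For larger $n$, alternative (i) of Theorem~\ref{thm.main} gives $\rho\ge n/840$, and alternative (ii) gives $\lambda\ge n/450$.
\end{proof}

\subsection{Failure of Weak Strategy-Proofness}
The misreport in Theorem~\ref{thm.main} may leave the agent with some chance of $b_L$, which she truly ranks below all the spares. Whether it pays then depends on her utility function. For an efficient mechanism we can arrange that the misreport carries no such risk.

Call the trading network a \textit{ring through $s$} if, after parallel arcs are merged and their capacities added, it is a single directed cycle, one of whose arcs belongs to agent $s$ alone.

\begin{lemma}\label{lem.ring}
Let $R$ be a list profile whose trading network is a ring through $s$, and let $x=\RSD(R)$. Suppose that the list of $s$ is $(a,g)$, and that her capacity $x_{sg}$ is positive and is a minimum capacity on the ring. Let $\hat R$ be obtained by shortening her list to $(a)$.

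If $\varphi$ is an ordinally efficient improvement of RSD, then $\varphi_s(R)$ is obtained from $\varphi_s(\hat R)$ by moving probability $x_{sg}$ from the spares to $a$. In particular, an agent with true ranking $\hat R_s$ sd-prefers the result of reporting $R_s$.
\end{lemma}

\begin{proof}
Write $\varphi(R)=x^f$. Every merged arc carries the same flow $f_s$. If $f_s<x_{sg}$, then all of them have unused capacity, and increasing the flow contradicts ordinal efficiency by Lemma~\ref{lem.flow}. So $f_s=x_{sg}$. Hence $\varphi_s(R)$ is the lottery $x_s$ with every occurrence of $g$ replaced by $a$. By Lemma~\ref{lem.inside}, $\varphi_s(\hat R)=\RSD_s(\hat R)$.

Now fix an order of the agents. The same objects are available at the turn of $s$ under $R$ and under $\hat R$. By Lemma~\ref{lem.sd}, she receives the same object under both profiles, unless she receives $g$ under $R$. In that case she receives a spare under $\hat R$. Averaging over the orders proves the lemma.
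\end{proof}

\begin{example}\label{ex.four}
Let $n\ge4$. There are two goods $a$ and $b$. Agents $s,t,u,v$ have the lists
\[
s:(a,b),\qquad t:(b,a),\qquad u:(a),\qquad v:(b),
\]
and all other lists are empty. Agent $s$ receives $b$ exactly when, among these four agents, $u$ chooses first and $s$ second. Thus $x_{sb}=1/12$, and by symmetry $x_{ta}=1/12$. The network is a ring through $s$ with two arcs of equal capacity.
\end{example}

\begin{theorem}\label{thm.weak}
Let $\varphi$ be an ordinally efficient improvement of RSD.
\begin{enumerate}[(a)]
\item If $n\ge4$, then $\varphi$ is not weakly strategy-proof.
\item If $n\ge80$, then at some profile some agent has a misreport whose result she sd-prefers, and which raises the probability of her first choice from below $8/n$ to at least $1/10$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem.ring} and Example~\ref{ex.four}.

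For (b), let $L$ be maximal with $1+9(2^L-1)\le n$, so that $L\ge3$. The goods are $a_0,\ldots,a_L$. Agent $s$ has the list $(a_0,a_L)$. For $1\le j\le L$, a group $G_j$ of $9\cdot2^{L-j}$ agents has the list $(a_j,a_{j-1})$. All other lists are empty. This is a list profile, and its network is a ring through $s$.

By Lemma~\ref{lem.cap}(a), each group has capacity greater than $1/10$. Agent $s$ can receive $a_L$ only if she precedes all nine members of $G_L$, so $x_{sa_L}\le1/10$. Her arc therefore has minimum capacity.

By the maximality of $L$ we have $n\le4|G_1|-9$. Lemma~\ref{lem.cap}(b) and (c) now give
\[
x_{sa_0}\le\frac{2}{|G_1|+1}<\frac8n\le\frac1{10},\qquad x_{sa_0}+x_{sa_L}\ge\frac1{10}.
\]
In particular $x_{sa_L}>0$, so Lemma~\ref{lem.ring} applies. With true list $(a_0)$, agent $s$ receives $a_0$ with probability $x_{sa_0}$ if she is truthful, by Lemma~\ref{lem.trunc}. She receives it with probability $x_{sa_0}+x_{sa_L}$ if she reports $(a_0,a_L)$.
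\end{proof}

\subsection{Lexicographic Comparisons}
An agent \textit{weakly lex-prefers} $y_i$ to $x_i$ if the two lotteries are equal, or if $y_i$ gives more probability to the highest-ranked object on which they differ. A mechanism is \textit{lexicographically strategy-proof} if every agent weakly lex-prefers the result of telling the truth to the result of any misreport. It is a \textit{lexicographic improvement} of RSD if every agent always weakly lex-prefers it to RSD.

A lexicographic improvement has much more freedom than an improvement. An arbitrarily small gain on an agent's first choice excuses any loss further down her ranking. This freedom does not help.

\begin{theorem}\label{thm.lex}
For $n\ge4$, no lexicographic improvement of RSD is both ordinally efficient and lexicographically strategy-proof.
\end{theorem}

\begin{proof}
Let $\varphi$ be a lexicographically strategy-proof lexicographic improvement. Let $R$ be the profile of Example~\ref{ex.four}, and let $\hat R$ be obtained by shortening the list of $s$ to $(a)$. Put $x=\RSD(R)$, $\hat x=\RSD(\hat R)$ and $y=\varphi(\hat R)$.

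Under $\hat x$, only $t$ and $v$ receive $b$. It is the first choice of both, so neither receives less of it under $y$. Hence neither receives more. Since $y_{tb}=\hat x_{tb}$, agent $t$ cannot lose on her second choice, and so $y_{ta}\ge\hat x_{ta}$.

We also have $y_{sa}\ge\hat x_{sa}$ and $y_{ua}\ge\hat x_{ua}$. Under $\hat x$, only $s$, $t$ and $u$ receive $a$, so all three inequalities are equalities. Thus $y_{sa}=\hat x_{sa}=x_{sa}$.

With true ranking $\hat R_s$, agent $s$ cannot obtain more of $a$ by reporting $R_s$. Therefore $\varphi_{sa}(R)\le x_{sa}$. As she weakly lex-prefers $\varphi(R)$ to $x$, it follows that $\varphi_{sa}(R)=x_{sa}$ and $\varphi_{sb}(R)\ge1/12$.

Exchanging the roles of $s,u,a$ with those of $t,v,b$ gives $\varphi_{ta}(R)\ge1/12$. Agents $s$ and $t$ can now trade $1/12$ of $b$ for $1/12$ of $a$, and both sd-prefer the result. So $\varphi(R)$ is not ordinally efficient.
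\end{proof}

\subsection{Necessity of the Hypotheses}
The bound $n\ge4$ in Theorems~\ref{thm.weak} and~\ref{thm.lex} is sharp, because RSD is ordinally efficient for $n\le3$~\cite{BM01}. Neither alternative of Theorem~\ref{thm.main} can be dropped for large $n$. RSD itself has $\rho=1$, and an ordinally efficient improvement has $\lambda=1$.

The requirement that nobody fall below RSD is also essential. PS has $\lambda=1$ and is weakly strategy-proof~\cite{BM01}. It is lexicographically strategy-proof~\cite{Cho,SV} and has $\rho\le3/2$~\cite{WWZ}. Adding this one requirement thus raises the best attainable value of $\max\{\rho,\lambda\}$ from at most $3/2$ to $\Theta(n)$.

\section{Discussion}
The exact form of Zhou's question is still open: for $n\ge6$, is there a strategy-proof improvement of RSD that differs from it at some profile? By Corollary~\ref{cor.rigid}, such a mechanism could gain only away from the list profiles. Our argument does not reach the other profiles. There an agent who reorders her ranking may still hold objects that others would trade for.

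We have not optimized the constant in Corollary~\ref{cor.main}, and it would be interesting to determine it. We have also considered only mechanisms that elicit rankings. A mechanism that elicits utilities, and that need match RSD only in expected utility, is not bound by Lemma~\ref{lem.inside}. We do not know whether the same dichotomy holds for it.

\end{document}
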